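\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ot}{\overline{T}}
\newcommand{\ut}{\underline{T}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}

\title{Diffusion models with ReLU neural networks beyond factorizable densities, and optimal Wasserstein rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

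\begin{document}
\maketitle

\begin{abstract}
This paper studies score-based diffusion models for densities with a low-dimensional nonparametric structure. Fan, Gu and Li (2025) proved that a fully connected ReLU score network attains the total variation rate $n^{-\beta/(2\beta+d^*)}$ when the density is bounded below and is a product of $\beta$-smooth functions of $d^*$ coordinates. We extend their theorem, for the same estimator, to two models that have no such factorization. The first allows arbitrary hidden variables and unknown linear features, and the rate is minimax optimal at every smoothness. The second is the general hierarchical composition model, with no lower bound on the density. There the exponent is free of the ambient dimension, and it is optimal when the dimension-adjusted smoothness is at most $1/4$, or at most $1/2$ for sparse networks. We also address their open problem on the 1-Wasserstein distance. The minimax rate for factorizable densities is $n^{-(\beta+1)/(2\beta+d^*)}+n^{-1/2}$ whenever $2\beta+d^*\ge4$ or $d^*=1$, and a diffusion model trained on suitably resampled data attains it. For $d^*\in\{2,3\}$ and small $\beta$, no estimator attains this rate. All rates are up to logarithmic factors.
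\end{abstract}

\section{Introduction}

Diffusion models \citep{ho2020,song2021} generate high-dimensional data with great success. They add Gaussian noise to the observations, fit a neural network to the score of the noisy distribution, and run the noising process backward. Their success cannot be explained by smoothness alone, since a generic $\beta$-smooth density in $d$ variables cannot be learned faster than $n^{-\beta/(2\beta+d)}$ \citep{stone1982}. In regression, neural networks escape this curse whenever the target is a composition of low-dimensional functions \citep{schmidt2020,kohler2021}. Much less is known for diffusion models, because the noise destroys the structure of the target. This paper identifies a property that survives the noise and uses it to enlarge the class of structures to which diffusion models provably adapt.

\subsection{Diffusion models and the problem under study}

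We observe i.i.d.\ points $X_{0,1},\dots,X_{0,n}$ from a density $p_0$ on $Q=[-1,1]^d$. \citet{fan2025} consider the factorizable densities
\begin{equation}\label{eq:factor}
p_0(x)=2^{-d}\exp\Big(\sum_{J\subseteq[d],\,|J|=d^*}g_J(x_J)\Big),\qquad \|g_J\|_{C^\beta}\le C .
\end{equation}
Their main theorem (Theorem 3.2 there) gives the optimal rate $n^{-\beta/(2\beta+d^*)}$ in total variation (TV) for the diffusion model with a fully connected ReLU network. The proof expands the diffused density factor by factor. It does not cover rough link functions or deeper compositions, and it needs $p_0$ to be bounded below. In the 1-Wasserstein distance $W_1$, their upper and lower bounds are, respectively,
\begin{equation}\label{eq:gap}
n^{-\frac{\beta+d^*/d}{2\beta+d^*}}\quad(d\ge2)\qquad\text{and}\qquad r_n:=n^{-\frac{\beta+1}{2\beta+d^*}}+n^{-1/2},
\end{equation}
and they leave the gap as an open problem. We ask two questions.
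\begin{center}\it
Does the standard diffusion model need a factorization to avoid the curse of dimensionality?\\
What is the minimax rate in $W_1$ under \eqref{eq:factor}?
\end{center}

\subsection{Contributions}

Let $\gamma^*$ denote the smallest ratio of smoothness to dimension among the components of the model, so that $\gamma^*=\beta/d^*$ in \eqref{eq:factor}. Up to logarithmic factors, we prove the following.
\begin{itemize}
\item The estimator of \citet{fan2025} attains the optimal TV rate $n^{-\gamma^*/(2\gamma^*+1)}$ over a \emph{mixed-interaction model}. This model contains \eqref{eq:factor}, all mixtures of such densities, and products of functions of unknown linear features. Their main theorem is a special case.
\item Suppose that $\sqrt{p_0}$ is an arbitrary hierarchical composition, which may vanish. The same estimator attains $n^{-\gamma^*/(2\gamma^*+1)}+n^{-1/6}$, and its sparse version attains $n^{-\gamma^*/(2\gamma^*+1)}+n^{-1/4}$. These rates are optimal for $\gamma^*\le1/4$ and $\gamma^*\le1/2$, respectively.
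\item Under \eqref{eq:factor}, the minimax $W_1$ rate is $r_n$ if $2\beta+d^*\ge4$ or $d^*=1$. For $d^*\notin\{2,3\}$, this closes the gap \eqref{eq:gap} for all $\beta$ and $d$.
\item The two exceptional orders really are exceptional: the minimax rate is polynomially slower than $r_n$ when $\beta$ is small. This happens already for a Markov chain of three variables with $\beta<1/4$.
\end{itemize}
The idea behind the TV results is that the diffused score is an explicit function of polylogarithmically many \emph{local moments} of $p_0$. A local moment is an average of translates of $p_0$. It is therefore enough to embed the model in a class that is stable under such averages and that networks approximate well.

\subsection{Related works and comparisons}

Optimal rates of diffusion models over isotropic smoothness classes go back to \citet{oko2023}; see \citet{zhang2024}, \citet{stephanovitch2025} and \citet{gao2026} for weaker assumptions. These exponents deteriorate with $d$. For factorizable densities, the optimal TV rate is due to \citet{kwon2026} with weight-sharing networks and to \citet{fan2025} with fully connected ones. \citet{kumar2026} treat a categorical analogue. \citet{bos2024} estimate compositional densities through a reduction to regression, which does not provide a sampler. We know of no earlier rate for diffusion models over either of our two models whose exponent is free of $d$.

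In $W_1$, the rate for smooth densities is due to \citet{liang2021} and \citet{niles2022}. The closest structured result is that of \citet{bartl2025}. They obtain the sharp rate for Bayesian networks without colliders whose kernels are Lipschitz in TV. This corresponds to $\beta=1$ on a restricted family of graphs, although it does not require a density. Our upper bound allows every interaction pattern and every $\beta$.

Several of our tools are borrowed. Polynomial expansions of the Gaussian kernel appear in \citet{oko2023}. Sparse grids are due to \citet{smolyak1963} and were applied to networks by \citet{suzuki2019}. Our treatment of compositions uses multilevel Monte Carlo \citep{giles2008}. \citet{jacot2025} used it in the same way, to show that classes of slowly approximable functions are essentially convex. The $W_1$ upper bound uses Maurey's sampling argument \citep{pisier1981} and the selection rule of \citet{yatracos1985}. The hidden signs in our lower bound are inspired by \citet{robins2009}.

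\subsection{Organization}

Section \ref{sec:setup} defines the estimator and the models. Section \ref{sec:main} states the approximation and TV bounds, and Section \ref{sec:approx} proves the former. Section \ref{sec:w1} presents the results in $W_1$. The appendices contain the remaining proofs.

\subsection{Notations}

The dimension $d$ is fixed and $n$ is sufficiently large. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$, the parameters of the model, and the constants $c_1,\dots,c_5$ below. A quantity is \emph{polylog} if it is at most a constant power of $\log n$, and $\tO(\cdot)$ hides such factors. We write $[k]=\{1,\dots,k\}$, $\|\cdot\|$ for the Euclidean norm, and $\TV(p,q)=\|p-q\|_1$. The H\"older norm $\|\cdot\|_{C^\beta}$ bounds all derivatives of order at most $\lceil\beta\rceil-1$, together with the H\"older seminorm of the highest ones. H\"older functions on a cube are extended to the whole space when needed.

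\section{Setup and methodology}\label{sec:setup}

\subsection{The diffusion model estimator}\label{sec:estimator}

The forward process is $dX_t=-\lambda_tX_t\,dt+\sqrt{2\lambda_t}\,dB_t$ with $X_0\sim p_0$. Put $m_t=\exp(-\int_0^t\lambda_u\,du)$ and $\sigma_t^2=1-m_t^2$. Then $X_t$ has the law of $m_tX_0+\sigma_tZ$, where $Z\sim N(0,I_d)$ is independent of $X_0$. Let $p_t$ be its density and $s_t=\nabla\log p_t$ its score.

\medskip\noindent\textbf{Networks.}
Let $\mathcal F(L,W,S)$ be the set of ReLU networks $\R^{d+1}\to\R^d$ with $L$ hidden layers of width $W$ and at most $S$ nonzero parameters. The choice $S=\infty$ gives fully connected networks. As in \citet{fan2025}, the weights are unrestricted and the output is clipped. With $\tau(\cdot\,;\rho)$ the coordinatewise projection onto $[-\rho,\rho]$, set
\[
\cS=\big\{(x,t)\mapsto\tau\big(f(x,t);\Lambda/\sigma_t\big):f\in\mathcal F(L,W,S)\big\}.
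\]

\noindent\textbf{Score matching.}
The estimator $\hat s$ minimizes $n^{-1}\sum_i\ell_s(X_{0,i})$ over $s\in\cS$, up to an error $1/n$, where
\[
\ell_s(y)=\int_{\ut}^{\ot}\E_Z\big\|s(m_ty+\sigma_tZ,t)+Z/\sigma_t\big\|^2dt .
\]
By the identity of \citet{vincent2011}, $\E\ell_s(X_0)$ differs by a constant independent of $s$ from
\[
\cR(s)=\int_{\ut}^{\ot}\E\|s(X_t,t)-s_t(X_t)\|^2dt .
\]

\noindent\textbf{Sampling.}
The output is $\widehat X=\widehat Y_{\ot-\ut}$, with density $p_{\widehat X}$ given the data, where
\[
d\widehat Y_t=\lambda_{\ot-t}\big(\widehat Y_t+2\hat s(\widehat Y_t,\ot-t)\big)dt+\sqrt{2\lambda_{\ot-t}}\,dB_t,\qquad \widehat Y_0\sim N(0,I_d).
\]

\subsection{Mixed-interaction and composition models}

For a function $F$ on $\R^{d_1}\times\dots\times\R^{d_K}$, let $\Delta^r_{k,h}F$ be its $r$-th difference with step $h\in\R^{d_k}$ in the $k$-th block.

\begin{definition}[Mixed-interaction model]\label{def:mixed}
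Fix $K$, dimensions $d_k\le d$, exponents $\beta_k>0$, an integer $r>\max_k\beta_k$ and a constant $C$. The model consists of the densities on $Q$ of the form $p_0(x)=F(A_1x,\dots,A_Kx)\ge1/C$. Here $A_k\in\R^{d_k\times d}$ has norm at most $C$, and $F$ is continuous with
\begin{equation}\label{eq:mixed}
\Big\|\Big(\prod_{k\in\mathcal K}\Delta^r_{k,h_k}\Big)F\Big\|_\infty\le C\prod_{k\in\mathcal K}\|h_k\|^{\beta_k}
\qquad\text{for all }\mathcal K\subseteq[K]\text{ and all }h_k .
\end{equation}
For $\mathcal K=\emptyset$ this means $\|F\|_\infty\le C$. The index of the model is $\gamma^*=\min_k\beta_k/d_k$.
\end{definition}

\begin{remark}\label{rem:examples}
A product $F(y)=\prod_kf_k(y_k)$ of $C^{\beta_k}$ functions satisfies \eqref{eq:mixed}. So the model covers \eqref{eq:factor} and, more generally, products $\prod_kf_k(A_kx)$ with unknown $A_k$. Since \eqref{eq:mixed} is a convex constraint, the model also covers
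\[
p_0(x)=\int\prod_{k}f_k(A_kx;\omega)\,\pi(d\omega),
\]
where the hidden variable $\omega$ ranges over any probability space and the H\"older norms are bounded uniformly in $\omega$. Only the observed arguments of a factor count toward $d_k$. Integrating out $\omega$ generally destroys every factorization of $p_0$.
\end{remark}

\begin{definition}[Composition model]\label{def:comp}
A coordinate $x\mapsto x_i$ is a composition of index $\infty$. If $H_1,\dots,H_k$ are compositions of indices $\gamma_1,\dots,\gamma_k$ and $\|g\|_{C^\beta(\R^k)}\le C$, then $g(H_1,\dots,H_k)$ is a composition of index
\[
\min\big\{\beta/k,\ (\beta\wedge1)\min\nolimits_i\gamma_i\big\}.
\]
Fix $C$, the tree of the composition and the smoothness at each node. The model consists of the densities $p_0=(H\vee0)^2$ on $Q$, where $H$ is such a composition. Its index $\gamma^*$ is that of $H$.
\end{definition}

This is the effective smoothness of \citet{schmidt2020}. If every node has $\beta\ge1$, then $\gamma^*$ is the smallest ratio $\beta/k$. Adding a $C^\infty$ outer function need not change the index. Hence the model covers $p_0=e^H$, and it covers $p_0=H$ when $H$ is bounded away from zero.

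\section{Main result}\label{sec:main}

The first condition is the one used by \citet{fan2025}.

\begin{condition}[Noise schedule]\label{cond:schedule}
We have $1/c_1\le\lambda_t\le c_1$, and all derivatives of $\lambda_t$ are bounded by $c_1$.
\end{condition}

We treat two architectures together. Set $\theta=1/2$ for fully connected networks and $\theta=1$ for sparse networks.

\begin{condition}[Target density]\label{cond:target}
Either $p_0$ is in the mixed-interaction model and $\gamma=\gamma^*$, or $p_0$ is in the composition model and $\gamma=\gamma^*\wedge(\theta/2)$.
\end{condition}

\begin{condition}[Choice of parameters]\label{cond:param}
Let $N_\star=n^{1/(2\gamma+1)}$, $\ut=n^{-c_2}$, $\ot=c_3\log n$ and $\Lambda=c_4\sqrt{\log n}$. In the fully connected case, $S=\infty$, $(WL)^2\asymp N_\star$ and $W\wedge L\ge(\log n)^{c_5}$. In the sparse case, $S\asymp W\asymp N_\star$ and $L\asymp(\log n)^{c_5}$. The constants $c_2,c_3,c_4$, and then $c_5$, are sufficiently large.
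\end{condition}

The model enters the network size only through $\gamma$. The matrices $A_k$, the hidden variables and the component functions are unknown to the estimator.

\subsection{Score approximation error}

\begin{theorem}[Approximation error]\label{thm:approx}
Under Conditions \ref{cond:schedule}--\ref{cond:param}, some $\tilde s\in\cS$ satisfies $\cR(\tilde s)=\tO(N_\star^{-2\gamma})$.
\end{theorem}

Theorem 3.1 of \citet{fan2025} bounds the error at each time under \eqref{eq:factor}. We bound only its integral over time, which is what the statistical analysis needs.

\subsection{Convergence rate in TV distance}

\begin{theorem}[Error bound in TV distance]\label{thm:tv}
Under Conditions \ref{cond:schedule}--\ref{cond:param}, uniformly over the model,
\[
\E\,\TV(p_0,p_{\widehat X})=\tO\big(n^{-\frac{\gamma}{2\gamma+1}}\big).
\]
\end{theorem}

The proof is in Appendix \ref{app:tv}. By Remark \ref{rem:examples}, the theorem contains the rate $n^{-\beta/(2\beta+d^*)}$ under \eqref{eq:factor}, with the same freedom in the width and depth as in \citet{fan2025}.

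\begin{remark}[Optimality]
Suppose that the model contains a $C^\beta$ neighborhood of the uniform density in $k$ of the coordinates, with $\beta/k=\gamma^*$. The classical lower bound for $k$-variate densities \citep{khas1979} then shows that no estimator beats $n^{-\gamma^*/(2\gamma^*+1)}$. For large $C$, this applies to every mixed-interaction model. It also applies to every composition model whose nodes have $\beta\ge1$ and $k\le d$, by taking all nodes but one to be projections. In these cases Theorem \ref{thm:tv} is minimax optimal whenever $\gamma=\gamma^*$. For example, consider compositions of Lipschitz functions of at most $k\le d$ variables, of any fixed depth. They are learned at the optimal rate $n^{-1/(k+2)}$ by fully connected networks if $k\ge4$, and by sparse networks if $k\ge2$. We do not know whether the optimal rate is attained for compositions with $\gamma^*>\theta/2$.
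\end{remark}

\section{Proof of the neural network approximation result}\label{sec:approx}

We first replace networks by a more convenient model of computation. We then compute the local moments of $p_0$ in that model and recover the score from them.

\subsection{Networks that evaluate circuits}

Circuits handle numbers in fixed-point binary with polylog many digits. An \emph{$N$-circuit} is a Boolean circuit with polylog many inputs and gates, in which each gate is an arbitrary Boolean function of at most $\log_2N+O(1)$ bits. An $N$-circuit can make polylog many look-ups in tables with $O(N)$ entries. Even a $1$-circuit can carry out any computation of polylog length with polylog many stored digits. This includes arithmetic, comparisons, exponentials and square roots to polylog many digits.

A function has \emph{cost} at most $N$ if it is a sum of outputs of $N_i$-circuits, where $N_i\ge1$ and $\sum_iN_i^\theta\le N^\theta$. All polylog bounds in this section are uniform in $i$ and $N$ and do not depend on $c_5$.

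\begin{lemma}\label{lem:circuit}
Let $\Omega=[-\Lambda,\Lambda]^d\times[\ut,\ot]$. Consider a procedure that
\begin{enumerate}
\item[(i)] reads polylog many digits of $(x,t)\in\Omega$ and applies a $1$-circuit;
\item[(ii)] evaluates polylog many functions of cost at most $N$ at outputs of (i);
\item[(iii)] applies a $1$-circuit to all results so far.
\end{enumerate}
Suppose that $N\le N_\star/(\log n)^{C_1}$ for a large enough $C_1$. Under Condition \ref{cond:param}, there are networks in $\mathcal F(L,W,S)$ that agree with the procedure outside subsets of $\Omega$ of arbitrarily small measure.
\end{lemma}

\begin{proof}
Two ReLU units compute $\mathbf 1\{u\ge1/2\}$ exactly for $u\notin(1/2-\eta,1/2)$. After rescaling to $[0,1)$, iterating $u\mapsto2u-\mathbf 1\{u\ge1/2\}$ therefore extracts polylog many digits with polylog width and depth. The result is exact outside a set whose measure tends to zero with $\eta$. For small $\eta$ it is also exact on all fixed-point numbers of the given length. The reverse conversion is affine.

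We use Proposition 4.4 of \citet{lu2021}. For positive integers $a,b$ and any $y_0,\dots,y_{a^2b^2-1}\in[0,1]$, it gives a ReLU network of width $O(a\log 2a)$ and depth $O(b\log 2b)$ whose value at each integer $i<a^2b^2$ is within $(ab)^{-2}$ of $y_i$. If $y_i\in\{0,1\}$ and $ab\ge2$, thresholding recovers $y_i$ exactly. Evaluate the gates of a circuit in this way one after another, carrying all bits along. Then an $N_i$-circuit is realized exactly with width $\tO(a)$ and depth $\tO(b)$ whenever $ab\ge\sqrt{N_i}$.

In the sparse case, take $(a,b)=(\lceil\sqrt{N_i}\rceil,1)$ and place all summands in parallel. A function of cost $N$ then needs $\tO(N)$ parameters and polylog depth.

In the fully connected case, let $W',L'$ be positive integers with $W'L'\ge\sqrt N$. A summand with $\sqrt{N_i}\ge W'$ gets a block with $(a,b)=(W',\lceil\sqrt{N_i}/W'\rceil)$. The other summands get $(a,b)=(\lceil\sqrt{N_i}\rceil,1)$. Group these into parallel batches whose values of $a$ add up to between $W'$ and $2W'$; the last batch may be smaller. Stack all blocks and batches, carrying the input and the running sum. The values of $b$ add up to at most $2\sum_i\sqrt{N_i}/W'+1\le3L'$. So the whole procedure needs width $\tO(W')$ and depth $\tO(L')$. It remains to take $W'$ and $L'$ equal to $W$ and $L$ divided by a suitable power of $\log n$.
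\end{proof}

\subsection{Approximation of local moments}

Let $\delta\in[n^{-c_2},1]$ be a power of two and let $\mathcal G_\delta=\delta\mathbb Z^d\cap[-1,1)^d$. The cells $\xi+\delta[0,1)^d$, $\xi\in\mathcal G_\delta$, tile $Q$. For a multi-index $\alpha$, define
\[
\mu_\alpha(\xi)=\int_{[0,1]^d}p_0(\xi+\delta u)\,u^\alpha\,du,\qquad\text{so that }0\le\mu_\alpha\le\mu_0 .
\]

\begin{lemma}\label{lem:moments}
Assume Condition \ref{cond:target} and let $2\le N\le n$. For every $\delta$ and $\alpha$ there is a function $\tilde\mu_\alpha$ on $\mathcal G_\delta$ of cost $\tO(N)$ such that, uniformly in $\delta$ and $\alpha$,
\begin{equation}\label{eq:moments}
\delta^d\sum_{\xi\in\mathcal G_\delta}\frac{|\tilde\mu_\alpha(\xi)-\mu_\alpha(\xi)|^2}{\mu_0(\xi)+1/n}=\tO(N^{-2\gamma}+1/n).
\end{equation}
\end{lemma}

\begin{proof}[Proof for the mixed-interaction model]
Write $Ax=(A_1x,\dots,A_Kx)$. Then
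\[
\mu_\alpha(\xi)=F_\alpha(A\xi),\qquad F_\alpha(y)=\int_{[0,1]^d}F(y+\delta Au)\,u^\alpha du .
\]
Differences commute with translations, so $F_\alpha$ again satisfies \eqref{eq:mixed}.

Let $I_{k,j}$ act on the $k$-th block by Lagrange interpolation, of degree $r-1$ in each coordinate, on every dyadic cube of side $2^{-j}$. Whitney's inequality \citep{brudnyi1970} states that, on a cube, the uniform distance from a continuous function to the polynomials of degree less than $r$ is at most a constant times its largest $r$-th difference inside the cube. Interpolation is bounded and reproduces these polynomials. Hence
\[
\|f-I_{k,j}f\|_\infty\lesssim\sup_{\|h\|_\infty\le2^{-j}}\|\Delta^r_{k,h}f\|_\infty .
\]
Set $I_{k,-1}=0$ and $D_{\mathbf j}=\prod_k(I_{k,j_k}-I_{k,j_k-1})$ for $\mathbf j\in\mathbb N_0^K$. Operators on different blocks commute. Applying the last display successively in each block with $j_k\ge1$, and then \eqref{eq:mixed}, gives
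\[
\|D_{\mathbf j}F_\alpha\|_\infty\lesssim2^{-\sum_kj_k\beta_k}\le2^{-\gamma\sum_kj_kd_k}.
\]
The series $\sum_{\mathbf j}D_{\mathbf j}F_\alpha$ thus converges absolutely. Its sum is $F_\alpha$, by telescoping and continuity. Keep the polylog many terms with $\sum_kj_kd_k\le\log_2N$. The others contribute at most a constant times $\sum_{s>\log_2N}s^{K-1}2^{-\gamma s}=\tO(N^{-\gamma})$.

On a bounded neighborhood of $AQ$, each retained term is piecewise polynomial on a grid of $O(N)$ dyadic boxes. Its degree and its coefficients in local coordinates are bounded. An $N$-circuit can therefore round $A\xi$, look up the coefficients, and evaluate the sum. By Marchaud's inequality \citep[Chapter 2]{devore1993}, \eqref{eq:mixed} implies that $F_\alpha$ is H\"older continuous of every order below $1\wedge\min_k\beta_k$. So polylog many digits make the rounding error at most $1/n$. Since $\mu_0\ge1/C$, \eqref{eq:moments} follows.
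\end{proof}

\begin{proof}[Proof for the composition model]
Let $J=\lfloor\log_2N\rfloor$ and $0\le j\le J$. Consider a node $g\in C^\beta(\R^k)$, whose arguments are bounded. A table of its Taylor coefficients on a grid of mesh $\asymp2^{-j/k}$ has $O(2^j)$ entries and determines $g$ up to $O(2^{-j\beta/k})$. An error $\eta$ in the arguments changes $g$ by $O(\eta^{\beta\wedge1})$. By induction over the tree, some $2^j$-circuit reads polylog many digits of $y\in Q$ and returns $H_j(y)$ with $|H_j-H|\le\epsilon_j$. Here $\epsilon_j\asymp2^{-j\gamma}$ may be taken to be a power of two.

We approximate from below, so that the errors vanish wherever $p_0$ does. Let $G_j=(H_j-\epsilon_j)\vee0$ and $G_{-1}=0$. Then $0\le\sqrt{p_0}-G_j\le2\epsilon_j$. With $V_j=G_j^2-G_{j-1}^2$, we obtain
\begin{equation}\label{eq:levels}
|V_j|\lesssim2^{-j\gamma}\sqrt{p_0},\qquad\Big|p_0-\sum_{j=0}^JV_j\Big|\lesssim N^{-\gamma}\sqrt{p_0}.
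\end{equation}
Take $M_j=\lceil(N2^{-j})^{2\gamma}\rceil$ and independent uniform points $U_{ji}\in[0,1)^d$. Define
\[
\bar\mu_\alpha(\xi)=\sum_{j=0}^J\frac1{M_j}\sum_{i=1}^{M_j}V_j(\xi+\delta U_{ji})\,U_{ji}^\alpha .
\]
By \eqref{eq:levels} and Jensen's inequality, the squared bias of $\bar\mu_\alpha(\xi)$ is $O(N^{-2\gamma}\mu_0(\xi))$. Its variance is at most a constant times
\[
\sum_j2^{-2j\gamma}\mu_0(\xi)/M_j\le(J+1)N^{-2\gamma}\mu_0(\xi).
\]
So $\bar\mu_\alpha$ satisfies \eqref{eq:moments} in expectation, and hence for some realization of the points. Fix that realization.

Each summand is computed by a $2^j$-circuit that stores the leading digits of $\delta U_{ji}$ and of $U_{ji}^\alpha/M_j$. The total rounding error can be made at most $1/n$, which adds $O(1/n)$ to \eqref{eq:moments}. Finally, $2\gamma\le\theta$ gives $\sum_jM_j2^{j\theta}\le2(J+1)N^\theta$, so the cost is $\tO(N)$.
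\end{proof}

\subsection{From local moments to the score}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Apply Lemma \ref{lem:moments} with $N$ equal to $N_\star$ divided by a large power of $\log n$. Let $\epsilon^2=\tO(N_\star^{-2\gamma})$ be an upper bound for both $1/n$ and the left side of \eqref{eq:moments}.

Fix $t$ and drop it from $m_t$ and $\sigma_t$. Let $\phi_x(y)$ be the $N(my,\sigma^2I_d)$ density at $x$, and let $z=(x-my)/\sigma$. Define
\[
P(x)=(P_0,P_{1:d})(x)=\int_Q(1,z)\,\phi_x(y)\,p_0(y)\,dy\in\R^{1+d}.
\]
Then $P_0=p_t$, and $\zeta:=P_{1:d}/P_0=-\sigma s_t$ is the conditional mean of $Z$ given $mX_0+\sigma Z=x$.

\medskip\noindent\emph{Step 1: construction.}
From the digits of $t$, choose a power of two $\delta\le1$ such that $\rho:=m\delta/\sigma\le1/\Lambda$, with $\rho\ge1/(4\Lambda)$ unless $\delta=1$. Then $\delta\ge n^{-c_2}$. Put $v_\xi=(x-m\xi)/\sigma$. From the digits of $(x,t)$, choose a set $\cN\subseteq\mathcal G_\delta$ that contains every $\xi$ with $\|v_\xi\|_\infty\le\Lambda$ and none with $\|v_\xi\|_\infty>2\Lambda$. It has $O(\Lambda^{2d})$ elements.

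For $\xi\in\cN$ and $y=\xi+\delta u$, expand
\[
(1,z)\,\phi_x(y)=\phi_x(\xi)\,(1,v_\xi-\rho u)\,e^{\rho v_\xi^\top u-\rho^2u^\top u/2}=\phi_x(\xi)\sum_\alpha\kappa_\alpha(v_\xi,\rho)\,u^\alpha .
\]
The exponent is $O(1)$ on the complex polydisc $\max_i|u_i|\le2$. Hence $\phi_x(y)\asymp\phi_x(\xi)$ on the cell, and Cauchy's estimate gives $\|\kappa_\alpha\|\lesssim\Lambda2^{-|\alpha|}$. Redefine $\tilde\mu_\alpha=0$ for $|\alpha|>\log^2n$, and set
\[
\tilde P(x)=\sum_{\xi\in\cN}\delta^d\phi_x(\xi)\sum_\alpha\kappa_\alpha(v_\xi,\rho)\,\tilde\mu_\alpha(\xi),\qquad
\tilde\zeta=\tau\Big(\frac{\tilde P_{1:d}}{\tilde P_0\vee n^{-2}};\Lambda\Big).
\]

These formulas are computed by a procedure as in Lemma \ref{lem:circuit}. Indeed, by Condition \ref{cond:schedule}, a stored Taylor polynomial of polylog degree gives $\int_0^t\lambda_u\,du$ on $[0,\ot]$ to polylog many digits. There are polylog many choices of $\delta$, of $\alpha$ and of a position in the list $\cN$. Step (ii) evaluates the corresponding $\tilde\mu_\alpha$ for all of them, and step (iii) selects the relevant values. What remains is an elementary expression of polylog length in $(x,m,\sigma)$, whose Lipschitz constant has a polylog logarithm. So polylog many digits give it to accuracy $1/n$.

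We thus obtain $\tilde s\in\cS$ with $\|\sigma\tilde s+\tilde\zeta\|\le1/n$ on $\Omega$, outside a set of arbitrarily small measure. That set is negligible, because the integrand of $\cR(\tilde s)$ is dominated by the fixed integrable function $2(d\Lambda^2\sigma_t^{-2}+\|s_t\|^2)p_t$.

\medskip\noindent\emph{Step 2: the error in $\tilde P$.}
Define step functions on $Q$ by their values on the cell of $\xi$:
\[
e=\sum_\alpha2^{-|\alpha|}|\tilde\mu_\alpha(\xi)-\mu_\alpha(\xi)|,\qquad w=\mu_0(\xi)+1/n .
\]
Minkowski's inequality gives $\int_Qe^2/w\lesssim\epsilon^2$. Here we use \eqref{eq:moments} for $|\alpha|\le\log^2n$ and $\mu_\alpha\le\mu_0$ for the other $\alpha$. Therefore
\[
g(x):=\int_Q\phi_x(y)\Big(\frac{e^2(y)}{w(y)}+\frac1n\Big)dy\qquad\text{satisfies}\qquad\int_{\R^d}g\lesssim\epsilon^2 .
\]
Let $Q_x$ be the union of the cells in $\cN$. Since $\phi_x$ varies by a bounded factor on each of them, $\int_{Q_x}\phi_xw\lesssim p_t+g$. By the Cauchy--Schwarz inequality, $\int_{Q_x}\phi_xe\lesssim\sqrt{p_tg}+g$. On $Q\setminus Q_x$ we have $\|z\|_\infty\ge\Lambda-1$. Consequently,
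\begin{equation}\label{eq:Perror}
\mathcal E:=\|\tilde P-P\|+n^{-2}\lesssim\Lambda\sqrt{p_tg}+\Lambda g+b,
\end{equation}
where
\[
b(x)=n^{-2}+\int_Q(1+\|z\|)\,\mathbf 1\{\|z\|_\infty\ge\Lambda-1\}\,\phi_x(y)p_0(y)\,dy .
\]
For large $c_4$, the Gaussian tail bound gives $\int_{[-\Lambda,\Lambda]^d}b\lesssim1/n$.

\medskip\noindent\emph{Step 3: the error in the ratio.}
Suppose that $\|x\|_\infty\le\Lambda$ and $\|\zeta(x)\|_\infty\le\Lambda$. If $\mathcal E\le p_t/2$, the denominator in $\tilde\zeta$ is at least $p_t/2$, and so $\|\tilde\zeta-\zeta\|\lesssim\Lambda\mathcal E/p_t$. In every case $\|\tilde\zeta-\zeta\|\lesssim\Lambda$. Combining \eqref{eq:Perror} with $1\wedge(u+v)^2\le2u^2+2v$ for $u,v\ge0$, we get
\[
p_t\|\tilde\zeta-\zeta\|^2\lesssim\Lambda^4g+\Lambda^2b .
\]
The integral of the right side over these $x$ is $\tO(\epsilon^2)$.

By conditional Jensen, the coordinates of $\zeta(X_t)$ are sub-Gaussian with variance proxy one. The remaining $x$ therefore have $p_t$-probability $O(e^{-(\Lambda-1)^2/2})=O(n^{-2})$. By Cauchy--Schwarz, they contribute $O(\Lambda^2/n)$ to $\sigma^2\E\|\tilde s(X_t,t)-s_t(X_t)\|^2$. Integrating over $t$ and using $\int_{\ut}^{\ot}\sigma_t^{-2}dt\lesssim\log n$ proves the theorem.
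\end{proof}

\section{Convergence rates in $W_1$ distance}\label{sec:w1}

Let $\cP$ be the class of densities \eqref{eq:factor}, for any fixed $C>0$. Up to the values of the constants, it is the class of \citet{fan2025}: if a product of bounded H\"older factors is bounded below, then every factor is bounded away from zero. Define
\[
\mathfrak M_n=\inf_{\hat p}\sup_{p_0\in\cP}\E\,W_1(p_0,\hat p).
\]
The lower bound for $d^*$-variate densities \citep{liang2021,niles2022} gives $\mathfrak M_n\gtrsim r_n$, with $r_n$ as in \eqref{eq:gap}.

\subsection{The minimax rate}

\begin{theorem}[Error bound in $W_1$ distance]\label{thm:w1}
For all $\beta>0$ and $1\le d^*\le d$, there is an estimator $\hat p\in\cP$ such that, uniformly over $p_0\in\cP$,
\[
\E\,W_1(p_0,\hat p)\lesssim(\log n)^2\Big(r_n+n^{-\frac{\beta}{2\beta+d^*}-\frac14}\Big),\qquad
\E\|\hat p-p_0\|_\infty\lesssim\Big(\frac{\log n}{n}\Big)^{\frac{\beta}{2\beta+d^*}}.
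\]
For $d^*=1$, the term added to $r_n$ can be dropped. In particular, $r_n\lesssim\mathfrak M_n\lesssim r_n\log^2n$ if $2\beta+d^*\ge4$ or $d^*=1$.
\end{theorem}

The estimator is built in Appendix \ref{app:upper}. It linearizes the model at a pilot estimate. At each spatial scale, the linear part has an unbiased estimator whose variance is that of a $d^*$-dimensional problem. The quadratic remainder is close to an average of a few low-dimensional tables, and it is estimated separately.

\medskip\noindent\textbf{Diffusion model with resampling.}
Draw $n'=\lceil n^{(2\beta+d^*)/\beta}\rceil$ points from $\hat p$. Train the fully connected model of Section \ref{sec:estimator} on them, tuned for the sample size $n'$. Let $\widehat P^{\mathsf W}$ be the law of its output after projection onto $Q$.

\begin{corollary}
If $2\beta+d^*\ge4$ or $d^*=1$, then $\widehat P^{\mathsf W}$ is minimax optimal in both distances:
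\[
\E\,W_1(p_0,\widehat P^{\mathsf W})=\tO(r_n),\qquad\E\,\TV(p_0,\widehat P^{\mathsf W})=\tO\big(n^{-\beta/(2\beta+d^*)}\big).
\]
\end{corollary}

\begin{proof}
Since $\hat p\in\cP$, Theorem \ref{thm:tv} applies conditionally on the data. Projection onto $Q$ does not increase the TV distance to $\hat p$, so $\E\,\TV(\hat p,\widehat P^{\mathsf W})=\tO(1/n)$. On $Q$ we have $W_1\lesssim\TV$. Now apply Theorem \ref{thm:w1} and the triangle inequality.
\end{proof}

\begin{remark}
The statistical gain comes from $\hat p$. We do not know whether score matching on the raw sample attains $r_n$, and there is an obstacle to proving it. Let $d=Kd^*$, and take the mixed-interaction model with disjoint coordinate blocks, $\beta_k=\beta$ and $r>K\beta$. It contains a $C^{K\beta}$ neighborhood of the uniform density, so its minimax $W_1$ risk is at least of order
\[
n^{-\frac{K\beta+1}{2K\beta+d}}=n^{-\frac{\beta+d^*/d}{2\beta+d^*}}.
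\]
This is exactly the upper bound in \eqref{eq:gap}. Any improvement of that bound must use a property of \eqref{eq:factor} that the larger model lacks.
\end{remark}

\subsection{Slower rates at low smoothness}

\begin{theorem}[Lower bound in $W_1$ distance]\label{thm:lower}
Let $0<\beta<1/4$ and $d\ge2d^*-1$. Then
\[
\mathfrak M_n\gtrsim n^{-\frac{3+8\beta}{8+8\beta}}\quad\text{if }d^*=2,\qquad\qquad
\mathfrak M_n\gtrsim n^{-\frac{2+10\beta}{7+8\beta}}\quad\text{if }d^*=3 .
\]
In particular, $\mathfrak M_n/r_n$ grows polynomially in $n$ if $d^*=2$ and $\beta<1/4$, or if $d^*=3$ and $\beta\le1/20$.
\end{theorem}

The proof is in Appendix \ref{app:lower}. Two factors oscillate in a shared variable, too rapidly for either to be learned. Their product nevertheless has a slowly varying part that depends on $2d^*-1$ variables. The exact rate remains open for $d^*=2$ with $\beta<1$, and for $d^*=3$ with $\beta<1/2$.

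\appendix

\section{Proof of Theorem \ref{thm:tv}}\label{app:tv}

Let $\tilde s$ be given by Theorem \ref{thm:approx} and put $f_s=\ell_s-\ell_{\tilde s}$. In this appendix, $P$ and $P_n$ denote the population and empirical means.

\medskip\noindent\emph{Step 1: variance and entropy.}
Clipping gives $0\le\ell_s\le A$ for some $A\asymp\log^2n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:lip}
|\ell_s(y)-\ell_{s'}(y)|^2\le4A\int_{\ut}^{\ot}\E_Z\|(s-s')(m_ty+\sigma_tZ,t)\|^2dt .
\end{equation}
In particular, $Pf_s^2\le8A\{\cR(s)+\cR(\tilde s)\}$.

A ReLU architecture with $U$ parameters and $L$ layers has pseudo-dimension $O(UL\log U)$ \citep{bartlett2019}. Multiplying by the fixed function $\sigma_t$ and clipping do not increase it. A class of $[0,1]$-valued functions of pseudo-dimension $D$ has $\eta$-packing number at most $e(D+1)(2e/\eta)^D$ in $L^1$ of every probability measure \citep{haussler1995}.

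Apply these facts to each coordinate of $\sigma_ts(x,t)\in[-\Lambda,\Lambda]^d$. The measure is the law of $(m_tY+\sigma_tZ,t)$, where $Y\sim P_n$ and $t$ has density proportional to $\sigma_t^{-2}$ on $[\ut,\ot]$. In the sparse case, also take a union over the $\exp(\tO(S))$ sparsity patterns. By \eqref{eq:lip}, for every sample the class $\{f_s\}$ has a $1/n$-net in $L^1(P_n)$ of size at most $e^V$, where $V=\tO(N_\star)$.

\medskip\noindent\emph{Step 2: an oracle inequality.}
Let $c=1/(16A)$ and $\Xi=\sup_s\{(P-P_n)f_s-cPf_s^2\}$. Since $P_nf_{\hat s}\le1/n$,
\[
\cR(\hat s)-\cR(\tilde s)=Pf_{\hat s}\le\Xi+\tfrac12\{\cR(\hat s)+\cR(\tilde s)\}+1/n .
\]
Thus $\cR(\hat s)\le3\cR(\tilde s)+2\Xi+2/n$.

We bound $\E\Xi$ by offset symmetrization \citep{liang2015}. With $g_s=f_s-cf_s^2/2$, the expression in the supremum equals $(P-P_n)g_s-\frac c2(P+P_n)f_s^2$. A ghost sample and independent signs $\varepsilon_i$ then give
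\[
\E\Xi\le2\,\E\sup_s\frac1n\sum_{i=1}^n\Big\{\varepsilon_ig_s(X_{0,i})-\frac c2f_s^2(X_{0,i})\Big\}.
\]
Condition on the data. Passing to the net changes the supremum by $O(1/n)$. Since $|g_s|\le2|f_s|$, the exponential of $c/4$ times the sum has mean at most one for each fixed $s$. Hence $\E\Xi\lesssim AV/n$, and
\[
\E\cR(\hat s)=\tO(N_\star^{-2\gamma}+N_\star/n)=\tO\big(n^{-2\gamma/(2\gamma+1)}\big).
\]

\noindent\emph{Step 3: sampling.}
The true and estimated backward drifts grow at most linearly. Girsanov's theorem, as in \citet{chen2023}, gives
\[
\KL(p_{\ut}\,\|\,p_{\widehat X})\le\KL\big(p_{\ot}\,\|\,N(0,I_d)\big)+c_1\cR(\hat s).
\]
By convexity, the first term is $O(m_{\ot}^2)$, which is $O(1/n)$ for large $c_3$.

In both models, $p_0$ is bounded and $\kappa$-H\"older on $Q$ for some $\kappa\in(0,1]$. Hence $\|p_0(\cdot+h)-p_0\|_1\lesssim\|h\|^\kappa$, and $\|m^{-d}p_0(\cdot/m)-p_0\|_1\lesssim(1-m)^\kappa$ for $m\in[1/2,1]$. It follows that $\TV(p_0,p_{\ut})\lesssim\ut^{\kappa/2}\le1/n$ for large $c_2$. Pinsker's and Jensen's inequalities complete the proof.\qed

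\section{Proof of Theorem \ref{thm:w1}}\label{app:upper}

Rescale $Q$ to $[0,1]^d$ and write $p=p_0$. The class $\cP$ is compact in the uniform norm. Its members are uniformly bounded above and below, and their ratios are bounded in $C^\beta$. Split the sample into a bounded number of parts of size $\asymp n$. Each estimate below uses a fresh part and is analyzed conditionally on the earlier ones. Let $h=2^{-J}\asymp(\log n/n)^{1/(2\beta+d^*)}$.

\medskip\noindent\emph{Step 1: linearization.}
Let $T_i$ integrate out the coordinate $x_i$, and let $f^I=(\prod_{i\notin I}T_i)f$ be the marginal of $f$ on $I$. Define
\[
\Pi f=\sum_{|I|\le d^*}\prod_{i\in I}(1-T_i)\prod_{i\notin I}T_i\,f .
\]
This is a fixed linear combination of the marginals $f^I$ with $|I|\le d^*$. So $\Pi$ is bounded in the uniform norm. It fixes every function of at most $d^*$ coordinates. For $q\in\cP$, it therefore fixes $1+\log(p/q)$, which differs from $p/q$ by $O(\|p-q\|_\infty^2)$. Thus
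\begin{equation}\label{eq:linear}
\|p-q\,\Pi(p/q)\|_\infty\lesssim\|p-q\|_\infty^2 .
\end{equation}
Moreover, for $X\sim p$ and bounded $\psi$,
\begin{equation}\label{eq:unbiased}
\E\big[\psi(X_I)/q(X)\big]=\int\psi\,(p/q)^I .
\end{equation}

\noindent\emph{Step 2: a pilot estimate.}
Project $(p/q)^I$ onto the piecewise polynomials of degree less than $\beta$ on cubes of side $h$. The uniform error is $O(h^\beta)$. Estimate the coefficients in a cellwise orthonormal basis by the sample means in \eqref{eq:unbiased}. The summands have bounded variance and size $O(h^{-|I|/2})$. By Bernstein's inequality and a union bound, with probability $1-O(1/n)$ this estimates $(p/q)^I$ with uniform error
\[
O\Big(h^\beta+\sqrt{\log n/(nh^{|I|})}\Big).
\]
For $|I|\le d^*$ this is $O(h^\beta)$. So we can estimate $q\,\Pi(p/q)$ with the same accuracy. Let $q'$ be a point of $\cP$ nearest to that estimate in the uniform norm. By \eqref{eq:linear},
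\[
\|q'-p\|_\infty\lesssim h^\beta+\|q-p\|_\infty^2 .
\]
To initialize, use the same construction with $q\equiv1$, $I=[d]$ and bandwidth $\asymp(\log n/n)^{1/(2\beta+d)}$. It yields a member of $\cP$ with error $O((\log n/n)^{\beta/(2\beta+d)})$. Since $2\beta+d\le d(2\beta+d^*)$, after $\lceil\log_2d\rceil$ updates we have $q\in\cP$ with
\begin{equation}\label{eq:pilot}
\|q-p\|_\infty\le C_0h^\beta
\end{equation}
with probability $1-O(1/n)$, for a known constant $C_0$. The complementary event contributes $O(1/n)$ to both risks. From now on, fix $q$ satisfying \eqref{eq:pilot}.

\medskip\noindent\emph{Step 3: estimation at one scale.}
Fix $j\in[J]$ and $\delta=2^{-j}$. Let $E_j$ be the operator that averages over the dyadic cubes of side $\delta$, and put $v_j=(2^{jd^*}\log n/n)^{1/2}$. We construct a step function $\hat p_j$ on these cubes with
\begin{equation}\label{eq:scale}
\E\|\hat p_j-E_jp\|_1\lesssim v_j+h^\beta\sqrt{v_j}.
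\end{equation}
Write $p=q\,\Pi(p/q)+\varrho$. By \eqref{eq:linear} and \eqref{eq:pilot}, $\|\varrho\|_\infty\lesssim h^{2\beta}$.

\emph{The linear part.} For a cube $B=B_I\times B_{I^c}$, the average of $q\,(p/q)^I$ over $B$ is given by \eqref{eq:unbiased} with
\[
\psi(x_I)=\delta^{-d}\,\mathbf 1\{x_I\in B_I\}\int_{B_{I^c}}q(x)\,dx_{I^c}.
\]
This function is $O(\delta^{-|I|})$ and is supported on a set of probability $O(\delta^{|I|})$. The sample mean therefore has variance $O(\delta^{-|I|}/n)$. Combining the sets $I$ gives a step function $\hat a_j$ with $\E\|\hat a_j-E_j(q\,\Pi(p/q))\|_1\lesssim v_j$.

\emph{The remainder.} Let $\xi(x)$ be the lower corner of the cube containing $x$, and put $\varrho_u(x)=\varrho(\xi(x)+\delta u)$ for $u\in[0,1)^d$. Then $E_j\varrho=\int\varrho_u\,du$. Sampling $u$ uniformly shows that, for every $M$, there exist $u_1,\dots,u_M$ with
\[
\Big\|E_j\varrho-\frac1M\sum_{i=1}^M\varrho_{u_i}\Big\|_2\lesssim h^{2\beta}/\sqrt M .
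\]
Each $\varrho_u$ has the form $e^{b_1}-e^{b_2}b_3$, where $b_1,b_2,b_3$ come from $\log p$, $\log q$ and $\Pi(p/q)$. Each $b_l$ is a sum of $O(1)$ bounded step functions of at most $d^*$ coordinates. So $\varrho_u$ depends in a Lipschitz way on $O(\delta^{-d^*})$ bounded numbers. Round these numbers to multiples of $1/n$. This gives a finite family $\mathcal T$ of step functions, not depending on $p$, with
\[
\log|\mathcal T|\lesssim M\delta^{-d^*}\log n,\qquad\min_{f\in\mathcal T}\|f-E_j\varrho\|_1\lesssim h^{2\beta}/\sqrt M+1/n .
\]

\emph{Selection.} Let $P_n$ be the empirical mean over a fresh part of the sample. Let $\hat p_j$ minimize, over $f\in\hat a_j+\mathcal T$,
\[
\max_{\psi\in\Psi}\Big|\int\psi f-P_n\psi\Big|,\qquad\Psi=\{\operatorname{sign}(f'-f''):f',f''\in\mathcal T\}.
\]
Every $\psi\in\Psi$ is a step function, so $\int\psi p=\int\psi E_jp$. For any candidate $f$, testing with $\psi=\operatorname{sign}(\hat p_j-f)$ gives
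\[
\|\hat p_j-f\|_1\le2\|f-E_jp\|_1+2\max_{\psi\in\Psi}\Big|P_n\psi-\int\psi p\Big| .
\]
By Hoeffding's inequality, the last maximum has mean $O(\sqrt M\,v_j)$. Hence $\E\|\hat p_j-E_jp\|_1\lesssim h^{2\beta}/\sqrt M+\sqrt M\,v_j$. The choice $M=\lceil h^{2\beta}/v_j\rceil$ proves \eqref{eq:scale}.

\medskip\noindent\emph{Step 4: combining the scales.}
For a signed measure $\nu$, let $\|\nu\|_*$ be the supremum of $\int\psi\,d\nu$ over $1$-Lipschitz $\psi$ with $\psi(0)=0$. Set
\[
\tilde p=1+\sum_{j=1}^J(\hat p_j-E_{j-1}\hat p_j)+(q-E_Jq).
\]
Replacing $\hat p_j$ by $E_jp$ and $q$ by $p$ in this formula gives $p$. The operators $E_j$ are self-adjoint, and $\|\psi-E_j\psi\|_\infty\le\sqrt d\,2^{-j}$ for $1$-Lipschitz $\psi$. Hence
\[
\E\|\tilde p-p\|_*\lesssim\sum_{j=1}^J2^{-j}\big(v_j+h^\beta\sqrt{v_j}\big)+h^{\beta+1}
\lesssim(\log n)\big(h^{\beta+1}+v_0+h^\beta\sqrt{v_0}\big).
\]
The last step holds because both sequences are geometric in $j$ and $v_J\asymp h^\beta$. If $d^*=1$, then $p$ is a product density, and we take for $\tilde p$ the product of the empirical marginals instead. It satisfies $\E\|\tilde p-p\|_*\lesssim n^{-1/2}$.

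Finally, let $\hat p$ minimize $\|p'-\tilde p\|_*$ over $\{p'\in\cP:\|p'-q\|_\infty\le C_0h^\beta\}$. This set contains $p$ by \eqref{eq:pilot}. So $W_1(p,\hat p)\le2\|\tilde p-p\|_*$ and $\|\hat p-p\|_\infty\le2C_0h^\beta$, which proves both bounds. The last claim of the theorem follows because $1/4\ge1/(2\beta+d^*)$ exactly when $2\beta+d^*\ge4$.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We again work on the unit cube. Let $k=d^*-1$, and write the first $2k+1$ coordinates as $(x,y,z)\in[0,1]^k\times[0,1]^k\times[0,1]$. Any further coordinates are independent and uniform. Choose an odd integer $R$ and a small constant $c_0>0$, with
\[
R\asymp n^{\frac{1-4\beta}{3k+1+4k\beta}},\qquad M=R^k,\qquad D=nM,\qquad a=c_0D^{-\beta}.
\]
Let $\eta\asymp M^{-1/2}$ be the probability that $M-1$ independent signs sum to zero. These choices give
\begin{equation}\label{eq:balance}
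\frac{n\,a^4\eta^2}{M^2R}\asymp c_0^4 .
\end{equation}

\noindent\emph{Step 1: the prior.}
Fix nonzero smooth functions $\varphi$ and $\psi$ with compact support in $(0,1)^k$ and $(0,1)$, such that $|\varphi|\le1$, $\int\varphi=0$ and $0\le\psi\le1$. Let $\varphi_1,\dots,\varphi_M$ be the copies of $\varphi$ on the grid cubes of side $1/R$, with unchanged height. Let $\psi_1,\dots,\psi_D$ be the copies of $\psi$ on the grid intervals of length $1/D$. Let $\chi_1,\dots,\chi_R$ be its copies on those of length $1/R$, which we call blocks. Write $b(l)$ for the block containing the $l$-th short interval. For arrays of signs $u$ and $v$, define
\[
p_{u,v}(x,y,z)=\Big(1+a\sum_{l,i}u_{li}\,\psi_l(z)\varphi_i(x)\Big)\Big(1+a\sum_{l,j}v_{lj}\,\psi_l(z)\varphi_j(y)\Big).
\]
This is a density under which $z$ is uniform. Each factor depends on $d^*$ coordinates, and its logarithm has $C^\beta$ norm $O(aD^\beta)=O(c_0)$. So $p_{u,v}\in\cP$ for small $c_0$.

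Draw independent uniform signs $u_{li}$ and $\omega_{bij}$, for $l\in[D]$, $b\in[R]$ and $i,j\in[M]$. Set
\[
v_{lj}=\operatorname{sign}\Big(\sum_{i}\omega_{b(l)ij}\,u_{li}\Big).
\]
Since $M$ is odd, the $i$-th term affects this sign exactly when the other terms sum to zero. That event has probability $\eta$. Hence
\begin{equation}\label{eq:corr}
\E[v_{lj}\mid\omega]=0,\qquad\E[u_{li}v_{lj}\mid\omega]=\eta\,\omega_{b(l)ij}.
\end{equation}

\noindent\emph{Step 2: neighboring hypotheses are close.}
Let $\mathbb P_\omega$ be the law of the sample given $\omega$, averaged over $u$. Suppose that $\omega$ and $\omega'$ differ only at $(b,i,j)$. Condition on the $z$-coordinates of the sample. Observations in different short intervals are then independent, and their laws differ only for the intervals in block $b$.

Consider such an interval $l$ containing $\nu\ge1$ observations. Their $(x,y)$-coordinates have joint density
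\[
g_\omega=\E_u\prod_{s=1}^\nu p_{u,v}(x_s,y_s,z_s)\ge4^{-\nu}.
\]
Expand the product into $4^\nu$ monomials in $a$. The constant term does not depend on $\omega$, and the linear terms have mean zero. Every other term is at most $a^2$ in absolute value. For fixed $u$, passing from $\omega$ to $\omega'$ can change only $v_{lj}$ in this product, and it does so with probability $\eta$. Thus
\[
|g_\omega-g_{\omega'}|\le2\cdot4^\nu a^2\eta .
\]
The difference vanishes unless some $y_s$ lies in cube $j$, which is an event of Lebesgue measure at most $\nu/M$. For $\nu=1$, \eqref{eq:corr} shows that $x_1$ must also lie in cube $i$, so the measure is at most $M^{-2}$.

The interval contains $\nu$ observations with probability at most $(n/D)^\nu/\nu!=M^{-\nu}/\nu!$. Bound each Kullback--Leibler divergence by the $\chi^2$ divergence and sum over the $D/R$ intervals of the block:
\[
\KL(\mathbb P_\omega\|\mathbb P_{\omega'})\lesssim\frac DR\,a^4\eta^2\Big(\frac1{M^3}+\sum_{\nu\ge2}\frac{64^\nu\,\nu}{M^{\nu+1}\,\nu!}\Big)\lesssim\frac{n\,a^4\eta^2}{M^2R}.
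\]
By \eqref{eq:balance} and Pinsker's inequality, $\int d\mathbb P_\omega\wedge d\mathbb P_{\omega'}\ge1/2$ for small $c_0$.

\medskip\noindent\emph{Step 3: separation.}
For a probability measure $P$, let $T_{bij}(P)=\int\chi_b(z)\varphi_i(x)\varphi_j(y)\,dP$. These test functions have disjoint supports and gradients of size $O(R)$. By duality,
\begin{equation}\label{eq:dual}
W_1(P,P')\gtrsim R^{-1}\sum_{b,i,j}|T_{bij}(P)-T_{bij}(P')| .
\end{equation}
Direct integration gives
\[
T_{bij}(p_{u,v})=a^2M^{-2}\|\varphi\|_2^4\sum_{l:\,b(l)=b}w_l\,u_{li}v_{lj},\qquad w_l=\int\chi_b\psi_l^2 .
\]
Here $0\le w_l\le1/D$, and the sum of the $w_l$ over a block is $\asymp1/R$. By \eqref{eq:corr}, the conditional mean of $T_{bij}(p_{u,v})$ given $\omega$ is $\vartheta\,\omega_{bij}$, where $\vartheta\asymp a^2\eta/(M^2R)$. The summands are independent given $\omega$, so the conditional standard deviation is
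\[
O\big(a^2M^{-2}(DR)^{-1/2}\big)=O\big(\vartheta\sqrt{R/n}\big)=o(\vartheta).
\]

Let $\widehat P$ be any estimator. By Step 2 and the two-point inequality, $\E|T_{bij}(\widehat P)-\vartheta\,\omega_{bij}|\ge\vartheta/2$ under the prior. Hence $\E|T_{bij}(\widehat P)-T_{bij}(p_{u,v})|\ge\vartheta/4$ for large $n$. Sum over the $RM^2$ indices in \eqref{eq:dual} and use \eqref{eq:balance}:
\[
\mathfrak M_n\gtrsim M^2\vartheta\asymp a^2\eta/R\asymp n^{-1/2}R^{k-1/2}.
\]
The cases $k=1$ and $k=2$ give the two stated rates. Finally, $\frac{3+8\beta}{8+8\beta}<\frac12$ if and only if $\beta<1/4$. Also, $\frac{2+10\beta}{7+8\beta}<\frac{\beta+1}{2\beta+3}$ if and only if $12\beta^2+19\beta<1$, which holds for $\beta\le1/20$.\qed

\end{document}
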